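# Instance-optimal contraction under componentwise local differential privacy

Claude

*Autonomous unpublished manuscript*

**Abstract.** Amorino and Gloter bounded the Kullback–Leibler divergence between two laws after each of their $d$ coordinates passes through its own private channel. Their bound can exceed the truth by an unbounded factor, and it is vacuous when a coordinate is public. We prove a stronger bound and show that it is attained up to a factor $15^d$, for every pair of laws and all privacy levels in $(0,\infty]^d$. At high privacy we find the exact leading constant. We also prove a contraction inequality for fully interactive protocols. As applications, we determine the minimax rates for joint moments and pointwise density estimation at all privacy levels. This settles the mixed public/private problem that Amorino and Gloter left open.

## 1. Setting and previous results

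All spaces are standard Borel. Let $P,Q$ be laws on $\mathcal X=\prod_{j=1}^d\mathcal X_j$, and let $\Delta=P-Q$. Write $\Delta_S$ for the marginal on $S\subseteq[d]$, $\|\nu\|_1=\int|d\nu|$, and $\nu(g)=\int g\,d\nu$. For numbers $c_j$ put $c_S=\prod_{j\in S}c_j$. For functions $u_j$ on $\mathcal X_j$ put $u_S(x)=\prod_{j\in S}u_j(x_j)$. Sums over $S$ exclude $S=\emptyset$ unless stated otherwise.

Given $\alpha\in(0,\infty]^d$, set
$$L_j=e^{\alpha_j},\qquad \ell_j=L_j-1,\qquad \psi_j=\frac{\ell_j^2}{L_j},\qquad \gamma_j=\frac{2\ell_j^2}{\ell_j+2},\qquad \theta_j=\tanh\frac{\alpha_j}2,$$
with $\psi_j=\gamma_j=\infty$ if $\alpha_j=\infty$. Note that $\psi_j\le\gamma_j\le\min(2\psi_j,\ell_j^2)$.

A channel $K_j$ on $\mathcal X_j$ is *$\alpha_j$-private* if $K_j(\cdot|x)\le L_jK_j(\cdot|x')$ for all $x,x'$. If $\alpha_j=\infty$ there is no constraint, and the coordinate is *public*. A *CLDP channel* is a product $K=\bigotimes_jK_j$ of such channels. A *sequential* mechanism applies to each of $n$ i.i.d. individuals a CLDP channel chosen from the earlier outputs. This is the model of [1].

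**Known results for $d\ge2$.** The main theorem of Amorino and Gloter [1, Theorem 3.1], which extends Duchi, Jordan and Wainwright [2], is
$$J(PK,QK)\le\Big(\sum_S\ell_S\|\Delta_S\|_1\Big)^2.\tag{1}$$
Here $J$ is the symmetrized KL divergence, which is what their proof bounds. Their Section 3.3, following Duchi and Ruan [3], also yields
$$\chi^2(PK\|QK)\le\Big(\sum_S\sqrt{\psi_S}\,\|\Delta_S\|_1\Big)^2.\tag{2}$$
These are the best general bounds I know of. The minimax bounds of [1] match when all $\alpha_j\le1$, and lower bounds with public coordinates are left open there (Section 4.2.1). Regression with public features has been studied in a different model, in which the private features are privatized jointly [4].

**Known results for $d=1$.** Asoodeh and Zhang [5] bound the contraction at all privacy levels. On finite alphabets, Kairouz, Oh and Viswanath [6] showed that staircase channels are optimal. Pensia, Asadi, Jog and Loh [7] found the worst-case sample complexity of testing up to logarithmic factors. Ghazi, Nasser, Calmon and Issa [8] recently showed that an optimal channel sorts the inputs by likelihood ratio, partitions them, and applies randomized response. For $d\ge2$ no party can compute the likelihood ratio, so that method does not apply. Fully interactive protocols are treated in [9, 10].

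## 2. New results

For a signed measure $\nu$ and a law $R$, let
$$I(\nu,R)=\int\Big(\frac{d\nu}{dR}\Big)^2dR=\sup_{g\text{ bounded}}\{2\nu(g)-R(g^2)\},\tag{3}$$
with value $\infty$ if $\nu\not\ll R$. For a finite measure $\rho$ on $[0,1]$ of mass $|\rho|>0$, put
$$D(P,Q)=\int I(\Delta,R_t)\,\rho(dt),\qquad R_t=tP+(1-t)Q.$$
The choices $\rho=dt$, $(1-t)\,dt$ and $\delta_0$ give $J$, KL and $\chi^2$. The choice $\rho=\delta_{1/2}$ gives a divergence between $2H^2$ and $4H^2$, where $H^2=\int(\sqrt{dP}-\sqrt{dQ})^2$. We study
$$D^*=\sup_{K\text{ CLDP}}D(PK,QK).$$

An *$S$-grid* $\Pi$ is the set of boxes $A=\prod_{j\in S}A_j$, where each $A_j$ runs through a finite measurable partition of $\mathcal X_j$. We regard boxes as cylinders in $\mathcal X$. Give each box the weight function
$$w_A(x)=\prod_{j\in S}w_{A_j}(x_j),\qquad w_{A_j}=\frac{1+\ell_j\mathbf 1_{A_j}}{\gamma_j},$$
with the limiting value $w_{A_j}=\frac12\mathbf 1_{A_j}$ when $\alpha_j=\infty$. Using the conventions $0/0=0$ and $c/0=\infty$ for $c>0$, define
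$$C_S=\sup_{S\text{-grids }\Pi}\ \sum_{A\in\Pi}\int\frac{\Delta(A)^2}{R_t(w_A)}\,\rho(dt).$$

**Theorem 1.** Let $P,Q,\rho$ and $\alpha\in(0,\infty]^d$ be arbitrary.

(a) We have
$$15^{-d}\Big(\sum_S\sqrt{C_S}\Big)^2\ \le\ D^*\ \le\ \Big(\sum_S\sqrt{C_S}\Big)^2.$$

(b) Suppose $\bar\alpha=\sum_j\alpha_j<\infty$. Let $\mathcal B=|\rho|\sup_u\sum_S\theta_S^2\,\Delta(u_S)^2$, the supremum being over measurable $u_j:\mathcal X_j\to\{\pm1\}$. Then
$$e^{-\bar\alpha}\mathcal B\le D^*\le e^{3\bar\alpha}\mathcal B.$$

Thus $D^*=(1+O(\bar\alpha))\mathcal B$ as $\bar\alpha\to0$, uniformly in $d$, $P$ and $Q$.

To compare Theorem 1 with (1), define the *cut norm*
$$\|\Delta_S\|_\square=\sup_{|u_j|\le1}|\Delta(u_S)|\le\|\Delta_S\|_1.$$
By multilinearity, the supremum may be restricted to $\pm1$-valued functions.

**Corollary 2.** For finite $\alpha$ and every CLDP channel $K$,
$$J(PK,QK)\le\Big(\sum_S\sqrt{\gamma_S}\,\min\big\{\|\Delta_S\|_\square,\ 2^{-1/2}\|\Delta_S\|_1\big\}\Big)^2.$$
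If all $\alpha_j\le1$, then $D^*\asymp_d|\rho|\sum_S\alpha_S^2\|\Delta_S\|_\square^2$.

Since $\gamma_j\le\ell_j^2$, this improves every nonzero term of (1). The gain can be unbounded.

**Example.** Let $k\ge2$ be a power of $2$. Let $\Omega$ be the Kronecker product of a Hadamard matrix of order $k/2$ with $\begin{pmatrix}1&-1\\-1&1\end{pmatrix}$. It has zero row and column sums and operator norm $\sqrt{2k}$. Take $Q$ uniform on $[k]^2$ and $P=(1+\Omega/2)Q$.

Then $\|\Delta\|_1=1/2$, so (1) and (2) do not decrease with $k$. They are infinite if $\alpha_2=\infty$. On the other hand, $C_{\{1\}}=C_{\{2\}}=0$ and $R_t(w_{A\times B})\ge|B|/(2k\gamma_1)$. For any grid,
$$\sum_{A,B}\frac{\Delta(A\times B)^2}{|B|}\le\sum_{A}\sum_{y\in[k]}\Delta(A\times\{y\})^2\le\sum_A\frac{2k|A|}{4k^4}=\frac1{2k^2}.$$
So Theorem 1 gives $J^*\le\gamma_1/k$ for every $\alpha_2\in(0,\infty]$.

Let $n^*$ be the least $n$ for which some sequential mechanism allows a test of $P$ against $Q$ with total error at most $1/4$.

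**Corollary 3.** The supremum of the KL divergence over sequential mechanisms is $n\,\mathrm{KL}^*$. Also, $n^*\asymp_d1/\max_SC_S$, where $\rho=\delta_{1/2}$.

For $d=1$ and $\alpha<\infty$ there is a closed form. Let $\varphi^*$ be the nonincreasing rearrangement of $\varphi=|d\Delta/dR_{1/2}|$ under $R_{1/2}$, extended by zero to $(0,\infty)$. Then
$$\frac1{n^*}\asymp\psi\Big(\int_0^{1/\psi}\varphi^*\Big)^2+\int_{1/\psi}^\infty(\varphi^*)^2.\tag{4}$$
In particular, $n^*\lesssim H^{-2}+\psi^{-1}H^{-4}$.

The last bound removes the logarithmic factors from the corresponding upper bounds in [7].

**Full interaction.** Suppose each entry $X_i^j$ is held by its own party, and the parties write on a public board repeatedly and in any order. Privacy is required of the whole transcript. We take the standard rectangle property of such protocols as the definition.

An *interactive protocol* is a kernel from $\mathcal X^n$ to transcripts $z$ with the following property. Once the public entries are fixed, the kernel has a density
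$$\prod_{i}\prod_{j:\,\alpha_j<\infty}f_{ij}(z,x_i^j),\qquad 0<f_{ij}(z,x)\le L_jf_{ij}(z,x'),$$
with respect to some measure $\mu$. Both $\mu$ and $f_{ij}$ may depend on the public entries. This class contains the sequential mechanisms. Let $M_P$ be the law of the transcript under $P^{\otimes n}$.

**Theorem 4.** Let $T\subseteq\{j:\alpha_j<\infty\}$, possibly empty, and let $Y=(X^j)_{j\notin T}$. Let $\Delta^y$ be the difference between the conditional laws of $(X^j)_{j\in T}$ given $Y=y$ under $P$ and under $Q$. For every interactive protocol,
$$\frac{\mathrm{KL}(M_P\|M_Q)}n\le \mathrm{KL}(P_Y\|Q_Y)+\int\Big(\sum_{S\subseteq T}\min\big\{\sqrt{\psi_S}\|\Delta^y_S\|_1,\ \ell_S\|\Delta_S^y\|_\square\big\}\Big)^2P_Y(dy).$$

Take $T=[d]$ and use Corollary 2. It follows that, when all $\alpha_j\le1$, interaction increases the optimal KL divergence by at most a factor depending on $d$.

Some restriction on $\alpha$ is necessary for this. In the Example with $\alpha_2=\infty$, party 1 can read $X^2$ and apply randomized response to $\Omega(X^1,X^2)$. The resulting divergence is positive and independent of $k$.

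**Minimax rates.** In the next theorem $S$ ranges over all subsets of $[d]$, including $\emptyset$. Put $N_S=\max(1,n\psi_S)\in[1,\infty]$.

**Theorem 5.** The following hold uniformly in $n\ge1$ and $\alpha\in(0,\infty]^d$. The upper bounds use a single CLDP channel. The lower bounds hold for all interactive protocols.

(a) Let $s_j=1/k_j>0$ and $s=\sum_js_j<1$. Over laws on $\mathbb R^d$ with $\mathbb E|X^j|^{k_j}\le1$ for all $j$, the minimax mean squared error for $\mathbb E\prod_jX^j$ is of order
$$\max_SN_S^{-r_S},\qquad r_S=\min\Big\{1-\sum_{j\in S}s_j,\ 2(1-s)\Big\}.$$

(b) Over densities $\pi$ on $[-1,1]^d$ with $\beta$-Hölder norm at most $\Lambda>1$, the minimax mean squared error for $\pi(0)$ is of order
$$\max_SN_S^{-2\beta/(2\beta+d+|S|)}.$$

The constants depend only on $(k_j)_{j\le d}$ in (a), and on $d,\beta,\Lambda$ in (b).

When all $\alpha_j\le1$, the term $S=[d]$ dominates and gives the rates of [1]. In (b), the non-private rate holds as $n\to\infty$ exactly when $\min_j\alpha_j\ge\frac{\log n}{2\beta+d}-O(1)$. The threshold given in [1] is polynomial in $n$.

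The mixed case needs a different estimator from that of [1]. For $k_1=k_2=4$ and $\alpha=(1,\infty)$, part (a) gives the rate $n^{-3/4}$. Consider the clipped Laplace estimator of [1], with $X^1$ clipped at level $c$. Both clipping levels must be at least $1/2$ to avoid a constant bias. The variance is then $\gtrsim c^2/n$ when $X=(0,1)$. The bias is $\gtrsim c^{-2}$ when $X=(2c,2c)$ with probability $(2c)^{-4}$ and $X=0$ otherwise. So that estimator has worst-case risk $\gtrsim n^{-2/3}$.

## 3. Proof of Theorem 1

Checking the two values of $\mathbf 1_{A_j}$ gives
$$w_{A_j}\ge\tfrac12\mathbf 1_{A_j},\qquad \tfrac14\big(\mathbf 1_{A_j}+2/\psi_j\big)\le w_{A_j}\le\mathbf 1_{A_j}+2/\psi_j.\tag{5}$$

### 3.1 The lower bound in (a)

We use the optimized unary encoding of Wang, Blocki, Li and Jha [11]. Given a label $\xi$ in a finite set, release independent bits $Z_a$, one for each label $a$. The bit $Z_a$ has mean $1/2$ if $a=\xi$, and mean $1/(L+1)$ otherwise.

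Changing $\xi$ affects only two bits, so the likelihood ratio is at most $\frac{L+1}2\cdot\frac{2L}{L+1}=L$. Put
$$U_a=\Big(Z_a-\frac1{L+1}\Big)\Big/\Big(\frac12-\frac1{L+1}\Big).$$
A direct computation, valid also for $L=\infty$, gives
$$\mathbb E[U_a|\xi]=\mathbf 1\{\xi=a\},\qquad \mathbb E[U_aU_b|\xi]=\mathbf 1\{a=b\}\big(2\cdot\mathbf 1\{\xi=a\}+4/\psi\big).\tag{6}$$

Fix an $S$-grid $\Pi$. Let each party $j\in S$ encode the cell containing $x_j$, and let the other parties send nothing. Call this channel $K$, and put $U_A=\prod_{j\in S}U_{j,A_j}$.

Given $x$, the $U_A$ are orthogonal and have means $\mathbf 1_A(x)$. By (5) and (6), their second moments are at most $8^{|S|}w_A(x)$. Taking $g=\sum_Ac_AU_A$ in (3) gives
$$I(\Delta K,R_tK)\ge\sup_{c}\sum_{A}\big(2c_A\Delta(A)-8^{|S|}c_A^2R_t(w_A)\big)=8^{-|S|}\sum_A\frac{\Delta(A)^2}{R_t(w_A)}.$$
Integrating in $t$ gives $C_S\le8^{|S|}D^*$. The lower bound follows because $\sum_S8^{|S|/2}\le(1+\sqrt8)^d\le15^{d/2}$.

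### 3.2 The upper bound in (a)

We represent each channel by a random set, and then build a grid from independent copies of these sets.

**Step 1: reduction to finite outputs and finite $\alpha$.** For each $j$, choose increasing finite partitions that generate the σ-field of the output space. Define $K_j^{(m)}$ by reporting the cell of the output in the $m$-th partition, replaced with probability $1/m$ by a uniformly random cell. This channel is $\alpha_j$-private. If $\alpha_j=\infty$, it is private at some finite level.

Functions constant on the cells of one of the product partitions are dense in $L^2(PK+QK)$. Hence (3) gives $I(\Delta K,R_tK)\le\liminf_mI(\Delta K^{(m)},R_tK^{(m)})$. By Fatou's lemma, the same holds for $D$.

By (5), replacing an infinite $\alpha_j$ by a finite one can only decrease $C_S$. So we may assume that all output spaces and all $\alpha_j$ are finite.

**Step 2: random sets.** This step is the staircase decomposition of [6]. Fix $j$ and drop it from the notation. Let $\mu(z)=\inf_xK(z|x)$. Outputs with $\mu(z)=0$ never occur, so we discard them. Then
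$$K(z|x)=\mu(z)\big(1+\ell\lambda(z,x)\big),\qquad 0\le\lambda\le1.$$
Draw $z$ from $\mu/|\mu|$ and, independently, $v$ uniformly from $(0,1)$. Let $\Gamma=\{x:\lambda(z,x)>v\}$.

Since $\sum_zK(z|x)=1$, the probability $p=\Pr(x\in\Gamma)$ satisfies $|\mu|(1+\ell p)=1$. In particular, $p$ does not depend on $x$. The random function $g=(1+\ell\mathbf 1_\Gamma)/(1+\ell p)$ satisfies $\mathbb E[g(x)|z]=K(z|x)/\Pr(z)$.

Do this independently for each $j$, and let $G(x)=\prod_jg_j(x_j)$. Joint convexity of $(a,b)\mapsto a^2/b$ gives, for every law $R$,
$$I(\Delta K,RK)=\mathbb E\,\frac{\Delta(\mathbb E[G|z])^2}{R(\mathbb E[G|z])}\le\mathbb E\,\frac{\Delta(G)^2}{R(G)}.\tag{7}$$

Write $\Gamma_S=\prod_{j\in S}\Gamma_j$ and $m_0=\prod_j(1+\ell_jp_j)^{-1}$. Since $\Delta(\mathcal X)=0$, we have $\Delta(G)=m_0\sum_S\ell_S\Delta(\Gamma_S)$. Also, $R(G)\ge m_0\gamma_SR(w_{\Gamma_S})$ for each $S$. Therefore
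$$\frac{|\Delta(G)|}{\sqrt{R(G)}}\le\sum_S\sqrt{c_S}\,\frac{|\Delta(\Gamma_S)|}{\sqrt{R(w_{\Gamma_S})}},\qquad c_j=\frac{\ell_j^2}{\gamma_j(1+\ell_jp_j)}=\frac{2+\ell_j}{2+2\ell_jp_j}.$$
By (7) and Minkowski's inequality in $L^2(\Pr\otimes\rho)$, it remains to prove
$$c_SE_S\le C_S,\qquad\text{where }E_S=\mathbb E\int\frac{\Delta(\Gamma_S)^2}{R_t(w_{\Gamma_S})}\,\rho(dt).\tag{8}$$

**Step 3: a random grid.** If $p_j=0$ for some $j\in S$, then $E_S=0$. Otherwise, take independent copies $\Gamma_j^1,\Gamma_j^2,\dots$ of each $\Gamma_j$. As in Kleinberg–Tardos rounding [12], assign each point to the first copy that contains it:
$$B_j^i=\Gamma_j^i\setminus\bigcup_{i'<i}\Gamma_j^{i'}.$$
For $\mathbf i=(i_j)_{j\in S}$, put
$$B^{\mathbf i}=\prod_{j\in S}B_j^{i_j},\qquad \Gamma^{\mathbf i}=\prod_{j\in S}\Gamma_j^{i_j},\qquad r_{\mathbf i}=\prod_{j\in S}(1-p_j)^{i_j-1}.$$

Condition on $(\Gamma_j^{i_j})_{j\in S}$. Each point of $\Gamma^{\mathbf i}$ then lies in $B^{\mathbf i}$ with the same probability $r_{\mathbf i}$. So $\Delta(B^{\mathbf i})$ has conditional mean $r_{\mathbf i}\Delta(\Gamma^{\mathbf i})$. Moreover, $w_{B^{\mathbf i}}\le w_{\Gamma^{\mathbf i}}$ pointwise. Jensen's inequality gives
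$$\mathbb E\int\frac{\Delta(B^{\mathbf i})^2}{R_t(w_{B^{\mathbf i}})}\,\rho(dt)\ge r_{\mathbf i}^2E_S.$$

For each $m$, the nonempty boxes $B^{\mathbf i}$ with $\mathbf i\in[m]^S$ are distinct cells of one $S$-grid. Summing over $\mathbf i$ and letting $m\to\infty$ gives
$$C_S\ge E_S\prod_{j\in S}\frac1{p_j(2-p_j)}.$$
Finally, $p(2-p)(2+\ell)\le2+2\ell p$, so $c_j\le1/(p_j(2-p_j))$. This proves (8), and hence (a).

### 3.3 Part (b)

For the lower bound, use randomized response: $K_j(z|x)=(1+\theta_jzu_j(x))/2$ for $z=\pm1$. Then $R_tK(z)\le2^{-d}e^{\bar\alpha}$. Parseval's identity gives $2^d\sum_z\Delta K(z)^2=\sum_S\theta_S^2\Delta(u_S)^2$. Hence $D^*\ge e^{-\bar\alpha}\mathcal B$.

For the upper bound, use Step 1 and (7). Since $g_j\ge1/L_j$, we have $R(G)\ge e^{-\bar\alpha}$. Put $u_j=2\cdot\mathbf 1_{\Gamma_j}-1$ and $v_j=u_j-\mathbb Eu_j$. Then $g_j=1+b_jv_j$, where $0\le b_j\le\ell_j/2\le L_j\theta_j$.

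By independence, the random variables $\Delta(v_S)$ are orthogonal. Each is the orthogonal projection $\prod_{j\in S}(\mathrm{Id}-\mathbb E_j)$ applied to $\Delta(u_S)$, where $\mathbb E_j$ averages over $\Gamma_j$. Therefore
$$\mathbb E\,\Delta(G)^2=\sum_Sb_S^2\,\mathbb E\,\Delta(v_S)^2\le e^{2\bar\alpha}\,\mathbb E\sum_S\theta_S^2\Delta(u_S)^2\le e^{2\bar\alpha}\mathcal B/|\rho|.$$
Integrating (7) in $t$ completes the proof. ∎

## 4. Proofs of the corollaries

**Corollary 2.** For finite $\alpha$ we have $1/\gamma_S\le w_A\le L_S/\gamma_S$. So it suffices to show
$$2^{-|S|}\|\Delta_S\|_\square^2\le\sup_\Pi\sum_{A\in\Pi}\Delta(A)^2\le\min\big\{\|\Delta_S\|_\square^2,\ \tfrac12\|\Delta_S\|_1^2\big\}.$$
For the left inequality, apply Cauchy–Schwarz on the grid formed by the level sets of sign functions $u_j$.

For the right inequality, let $u_j$ take independent random signs on the cells of the $j$-th partition. Then $\sum_A\Delta(A)^2=\mathbb E\,\Delta(u_S)^2\le\|\Delta_S\|_\square^2$. The other bound follows from $|\Delta(A)|\le\frac12\|\Delta_S\|_1$. ∎

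**Corollary 3.** The KL statement follows from the chain rule and from repeating one channel $n$ times.

Let $H_*^2=\sup_KH^2(PK,QK)$. Integrating out the outputs from last to first shows that the Hellinger affinity $a$ of the two transcript laws is at least $(1-H_*^2/2)^n$. Repeating one channel approaches this value. The optimal total error lies between $a^2/2$ and $a$. Hence $n^*\asymp1/H_*^2$, and Theorem 1 applies.

Now let $d=1$, $R=R_{1/2}$ and $\kappa=1/\psi$. Let $F$ be the right side of (4), which has the form of Holmstedt's formula for the $K$-functional of $(L^1,L^2)$ [13]. Put $y_m=\int_{(m-1)\kappa}^{m\kappa}\varphi^*$.

Appending an independent uniform variable to the input changes neither $D^*$ nor $F$, so we may assume $R$ has no atoms. By (5), we must show
$$\sup_\Pi\sum_{A\in\Pi}\frac{\Delta(A)^2}{R(A)+\kappa}\asymp F.$$

For the upper bound, let $\lambda=\varphi^*(\kappa)\le y_1/\kappa$, and write $\varphi=(\varphi-\lambda)_++\min(\varphi,\lambda)$. By Cauchy–Schwarz, the sum is at most
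$$\frac2\kappa R\big((\varphi-\lambda)_+\big)^2+2R\big(\min(\varphi,\lambda)^2\big)\le\frac{2y_1^2}\kappa+2\kappa\lambda^2+2\int_\kappa^\infty(\varphi^*)^2\le4F.$$

For the lower bound, cut $\mathcal X$, in decreasing order of $\varphi$, into sets of mass $\kappa$ (the last may be smaller). The integral of $\varphi$ over the $m$-th set is $y_m$. Split each set according to the sign of $d\Delta/dR$. The resulting sum is at least $\sum_my_m^2/(4\kappa)$. By monotonicity, $y_m^2/\kappa\ge\int_{m\kappa}^{(m+1)\kappa}(\varphi^*)^2$, so the sum is at least $F/8$.

Finally, $\varphi\le2$ gives $2H^2\le\int(\varphi^*)^2\le2\sqrt{\kappa F}+F$. Hence $F\gtrsim\min(H^2,\psi H^4)$. ∎

## 5. Proof of Theorem 4

For $T=\emptyset$ the claim is the data processing inequality, so assume $T\neq\emptyset$.

**One individual.** Consider a Markov kernel $q$ with density $q(z|x)=\prod_{j\in T}f_j(z,x_j)$, where each positive $f_j$ varies in $x_j$ by a factor at most $L_j$. In this step, let $P,Q$ be any laws on the coordinates in $T$.

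We adapt the expansion of [1, 3], which there requires a product channel. By Jensen's inequality, $1/Q(q(z|\cdot))\le\int q(z|x^0)^{-1}Q(dx^0)$. Hence
$$\chi^2(Pq\|Qq)\le\sup_{x^0}\int\frac{\Delta(q(z|\cdot))^2}{q(z|x^0)}\,\mu(dz)=\sup_{x^0}\Big\|\sum_{S\subseteq T}\Delta(v_S(z,\cdot))\Big\|^2.$$
Here $v_j(z,x)=f_j(z,x)/f_j(z,x_j^0)-1$, and the norm is that of $L^2(q(z|x^0)\mu(dz))$.

Since $|v_j|\le\ell_j$, the $S$-term has norm at most $\ell_S\|\Delta_S\|_\square$.

Since $1+v_j\in[1/L_j,L_j]$, we also have $v_j^2\le\psi_j(1+v_j)$. So for every $x$,
$$\|v_S(\cdot,x)\|^2\le\psi_S\int q(z|x_S,x^0_{T\setminus S})\,\mu(dz)=\psi_S.$$
By Minkowski's inequality, the $S$-term has norm at most $\sqrt{\psi_S}\|\Delta_S\|_1$. Thus
$$\mathrm{KL}(Pq\|Qq)\le\chi^2(Pq\|Qq)\le\Big(\sum_{S\subseteq T}\min\{\sqrt{\psi_S}\|\Delta_S\|_1,\ \ell_S\|\Delta_S\|_\square\}\Big)^2.\tag{9}$$

**Many individuals.** Append $Y_1,\dots,Y_n$ to the transcript, which can only increase KL. By the chain rule, these variables contribute $n\,\mathrm{KL}(P_Y\|Q_Y)$.

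Now condition on $Y_i=y_i$ for all $i$. The individuals are independent, with conditional laws $P^{y_i}$ or $Q^{y_i}$. Absorb the factors with $j\notin T$ into $\mu$, and put
$$F_i=\prod_{j\in T}f_{ij},\qquad a_i(z)=P^{y_i}(F_i(z,\cdot)),\qquad b_i(z)=Q^{y_i}(F_i(z,\cdot)).$$
The two transcript densities are $\prod_ia_i$ and $\prod_ib_i$. Each $\log(a_i/b_i)$ is bounded, so the conditional divergence equals
$$\sum_i\int\Big(\prod_ka_k\Big)\log\frac{a_i}{b_i}\,d\mu=\sum_i\mathrm{KL}(P^{y_i}q_i\,\|\,Q^{y_i}q_i),$$
where $q_i(z|x)=F_i(z,x)\prod_{k\ne i}a_k(z)$.

Each $q_i$ is a Markov kernel, obtained by running the protocol with the other individuals drawn from $P^{y_k}$. After absorbing $\prod_{k\ne i}a_k$ into $\mu$, it has the form required for (9). Apply (9) and average over $y_1,\dots,y_n$. ∎

## 6. Proof of Theorem 5

In this section $S$ may be empty. For the lower bounds we use Le Cam's two-point bound [14, Chapter 2]: if $\mathrm{KL}(M_P\|M_Q)\lesssim1$, the minimax mean squared error is at least a constant times the squared difference of the two target values.

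### 6.1 Joint moments: upper bound

Let $\epsilon^2=\max_SN_S^{-r_S}$. If $\epsilon=1$, the estimator $0$ suffices, by Hölder's inequality. Otherwise $N_S=n\psi_S$ for all $S$.

Party $j$ finds the least integer $m\ge0$ with $|X^j|\le2^m$. It then draws $\xi_j\in\{\pm2^m\}$ with conditional mean $X^j$. For $a\in\{\pm1,\pm2,\pm4,\dots\}^d$, put $\tau(a)=\max_j|a_j|^{k_j}$. Then $\mathbb E\tau(\xi)\lesssim1$ and $\mathbb E\prod_j\xi_j=\mathbb E\prod_jX^j$.

We truncate jointly, after privatization, to the set
$$\mathcal G=\Big\{a:\prod_j|a_j|>\epsilon\,\tau(a)\Big\}.$$
Since $\prod_j|a_j|\le\tau(a)^s$, every $a\in\mathcal G$ has $\tau(a)<\epsilon^{-1/(1-s)}$. In particular, $\mathcal G$ is finite.

Each party applies unary encoding to $\xi_j$, pooling the values that do not occur in $\mathcal G$ into one label. The estimator is the sample mean of
$$W=\sum_{a\in\mathcal G}\prod_ja_jU_{j,a_j}.$$
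By (6), $\mathbb EW=\mathbb E[\mathbf 1_{\mathcal G}(\xi)\prod_j\xi_j]$. So the bias is at most $\epsilon\,\mathbb E\tau(\xi)\lesssim\epsilon$. Also by (6),
$$\mathbb EW^2\le4^d\sum_S\frac{\mathbb E\Sigma_S}{\psi_S},\qquad \Sigma_S=\sum_{a\in\mathcal G:\ a_j=\xi_j\ \forall j\notin S}\ \prod_ja_j^2.$$

Fix $S$. Put $\sigma=\sum_{j\in S}s_j$, $b=s-\sigma$ and $t=\max_{j\notin S}|\xi_j|^{k_j}$, with $t=1$ if $S=[d]$. Then $t\ge1$ and $\mathbb Et\lesssim1$.

Every $a$ in the sum $\Sigma_S$ satisfies $\epsilon\tau(a)<\tau(a)^\sigma t^b$. Hence $|a_j|\le(t^b/\epsilon)^{s_j/(1-\sigma)}$ for $j\in S$. Summing geometric series gives
$$\Sigma_S\lesssim\epsilon^{-2\sigma/(1-\sigma)}\,t^{2b/(1-\sigma)}\,\mathbf 1\{t\le\epsilon^{-1/(1-s)}\}.$$
There are two cases.

- If $2b\le1-\sigma$, then $r_S=1-\sigma$ and $\mathbb E\Sigma_S\lesssim\epsilon^{2-2/(1-\sigma)}$.
- If $2b>1-\sigma$, then $r_S=2(1-s)$. Keep one factor of $t$ and bound the remaining power using the indicator. Since $b=(1-\sigma)-(1-s)$, this gives $\mathbb E\Sigma_S\lesssim\epsilon^{2-1/(1-s)}$.

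In both cases $\mathbb E\Sigma_S\lesssim\epsilon^{2-2/r_S}\le\epsilon^2N_S$. Terms with $\psi_S=\infty$ vanish. So the variance is at most $\mathbb EW^2/n\lesssim\epsilon^2$.

### 6.2 Joint moments: lower bound

Fix $S$ with $N=N_S<\infty$, and let $0<\delta\le\eta\le1$. Let $\omega$ be uniform on $[0,1]$, and let $\zeta_1,\dots,\zeta_d$ be signs. Set
$$X^j=\zeta_j\delta^{-s_j}\mathbf 1\{\omega\le\delta\}\quad(j\in S),\qquad X^j=\zeta_j\eta^{-s_j}\mathbf 1\{\omega\le\eta\}\quad(j\notin S).$$
Under $Q$ the signs are independent and uniform. Under $P$ they are the same, except that on $\{\omega\le\delta\}$ they are conditioned to have product $1$. Both laws satisfy the moment conditions. Their joint moments differ by $\delta^{1-\sigma}\eta^{-b}$, and all their proper marginals agree.

Apply Theorem 4 with $T=S$. If $S\ne\emptyset$, only the term indexed by $S$ itself survives.

- If $\emptyset\ne S\ne[d]$, then $\|\Delta^y\|_1=\delta/\eta$ with probability $\eta$, and $\Delta^y=0$ otherwise.
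- If $S=[d]$, then $\|\Delta\|_1=\delta$.
- If $S=\emptyset$, then $\mathrm{KL}(P\|Q)\le\chi^2(P\|Q)=\delta^2/\eta$.

In all cases $\mathrm{KL}(M_P\|M_Q)\le N\delta^2/\eta$. Choose $(\delta,\eta)=(N^{-1/2},1)$ or $(N^{-1},N^{-1})$. Le Cam's bound then gives lower bounds of order $N^{-(1-\sigma)}$ and $N^{-2(1-s)}$. This proves (a).

### 6.3 Density estimation

**Upper bound.** Let $h=\max_SN_S^{-1/(2\beta+d+|S|)}$. If $h=1$, use the estimator $0$.

Otherwise, take a bounded kernel $\Phi$ supported on $[-1,1]$, with integral $1$ and vanishing moments of orders $1,\dots,\lceil\beta\rceil$. Party $j$ draws $\xi_j\in\{0,\pm\|\Phi\|_\infty/h\}$ with conditional mean $\Phi(X^j/h)/h$, taking $\xi_j=0$ when $|X^j|>h$. It then applies unary encoding.

Use the sample mean of $W=\prod_j\sum_aaU_{j,a}$. Its mean is that of the ordinary kernel estimator, so its bias is $O(h^\beta)$ by Taylor's theorem. By (6) and $\pi\le\Lambda$,
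$$\mathbb EW^2\lesssim h^{-2d}\,\mathbb E\prod_j\big(\mathbf 1\{|X^j|\le h\}+\psi_j^{-1}\big)\lesssim\sum_S\frac{h^{-d-|S|}}{\psi_S}\lesssim nh^{2\beta}.$$
So the risk is $O(h^{2\beta})$.

**Lower bound.** Fix $S$ with $N_S<\infty$, and put $h=N_S^{-1/(2\beta+d+|S|)}$. Let $g$ be smooth and supported on $[-1,1]$, with $\int g=0$ and $g(0)=1$. Let $Q$ be uniform, and let $P$ have density $2^{-d}+ch^\beta\prod_jg(x_j/h)$. For a small constant $c$, both laws lie in the class, and their proper marginals agree.

Apply Theorem 4 with $T=S$. If $S\neq\emptyset$, then $\|\Delta^y\|_1\lesssim h^{\beta+|S|}$, and $\Delta^y=0$ outside a set of probability $h^{d-|S|}$. If $S=\emptyset$, then $\chi^2(P\|Q)\lesssim h^{2\beta+d}$. In both cases
$$\mathrm{KL}(M_P\|M_Q)\lesssim n\psi_Sh^{2\beta+d+|S|}\le1.$$
The two densities differ by $ch^\beta$ at $0$, so Le Cam's bound proves (b). ∎
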